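\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{\mathfrak{core}}

\title{Small Cores without the Removal Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of D.~Solymosi and J.~Solymosi: if $c>0$ is fixed and $n$ is large, then any $cn^2$ triples on $n$ vertices contain a core (a non-empty subgraph with all degrees at least two) on at most 15 vertices. The original proof rests on the counting form of the Ruzsa--Szemer\'edi theorem. Ours uses no regularity lemma and no removal lemma. Their place is taken by a greedy covering of pairs by neighbourhoods.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the number of edges that forces a small core in a 3-uniform hypergraph. A \emph{core} is a non-empty subgraph with no vertex of degree less than two. As in \cite{SoSo}, we write $H_n^3$ for a 3-uniform hypergraph on $n$ vertices, $e(H_n^3)$ for its number of edges, and $\core(n,k)$ for the least $m$ such that every $H_n^3$ with at least $m$ edges has a core on at most $k$ vertices. We give a simpler proof of the main result of that paper.

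\begin{thm}[Solymosi and Solymosi]\label{main}
For every $c>0$ there is an $n_0$ such that every $H_n^3$ with $n\geq n_0$ and $e(H_n^3)\geq cn^2$ contains a core on at most $15$ vertices. That is,
\[ \core(n,15)=o(n^2). \]
\end{thm}

Solymosi and Solymosi conjecture that 9 vertices suffice, a question closely tied to the conjecture of Brown, Erd\H os, and S\'os. For later work on cores with nine vertices see \cite{GS} and \cite{So}.

A hypergraph is \emph{linear} if no two of its edges share two vertices. A \emph{triangle} consists of three edges $zxu$, $zyv$, $xyw$ on six distinct vertices. The weight of the proof in \cite{SoSo} is carried by the following form of the triangle removal lemma, which goes back to \cite{RSz} and is quoted there without proof.

\begin{thm}[Ruzsa and Szemer\'edi]\label{RS}
For every $c>0$ there is a $\delta>0$ such that, for large $n$, every linear $H_n^3$ with at least $cn^2$ edges has at least $\delta n^3$ triangles.
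\end{thm}

The usual proof of Theorem~\ref{RS} combines Szemer\'edi's regularity lemma \cite{Sz} with a counting lemma, and the proof of Fox \cite{Fox} runs an entropy increment. We refer to \cite{CF} for a survey.

We are not going to use Theorem~\ref{RS}, or any outside result other than the Cauchy--Schwarz inequality. The new ingredient is Lemma~\ref{cover}: in a linear hypergraph, all but a few of the pairs that lie in an edge have a common neighbour in one set of bounded size. This set is built greedily, and progress is measured by counting the pairs that already have a common neighbour in it. No regular pairs, energy, entropy, or counting lemma are needed.

We have not seen this covering argument elsewhere, but some of its parts are familiar. Refining a partition until a bounded quantity stops growing is the scheme of \cite{Sz}. Partitions defined by the neighbourhoods of a few vertices are used, for example, by Tao \cite{Tao}. Our thin pairs are discarded as in the standard proof of the induced matching theorem (see \cite{KS}). In the rest of the proof, the two-edge and five-edge configurations that we count are those of \cite{SoSo}. We combine two copies by symmetric difference, as is customary for parity check matrices (see \cite{NV}). With this device it does not matter how the copies overlap.

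\section{Very small cores ($k=6$)}

For a set $F$ of edges, let $\partial F$ be the set of vertices of odd degree in $F$. All our cores come from the following observation.

\begin{lem}\label{parity}
If $H_n^3$ has no core on at most $3j$ vertices, then distinct sets $F,F'$ of $j$ edges satisfy $\partial F\neq\partial F'$.
\end{lem}

\begin{proof}
If $\partial F=\partial F'$, then $F\triangle F'$ is a non-empty set of at most $2j$ edges in which all degrees are even. Each of its vertices lies in at least two of its edges, so it is a core on at most $3\cdot 2j/2=3j$ vertices.
\end{proof}

The case $j=2$ reduces the problem to linear hypergraphs.

\begin{prop}\label{linear}
Let $0<c\leq 1$. If $e(H_n^3)\geq cn^2$ and $H_n^3$ has no core on at most $6$ vertices, then it has a linear subgraph with at least $c^2n^2/2$ edges.
\end{prop}

\begin{proof}
If $F$ consists of two edges sharing two vertices, then $|\partial F|=2$. By Lemma~\ref{parity} there are at most $n^2/2$ such sets $F$. Keep each edge independently with probability $c$, and then delete one edge from every such $F$ that was kept whole. The result is linear, and its expected number of edges is at least $c\cdot cn^2-c^2n^2/2$.
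\end{proof}

\section{Small cores ($k=15$)}

Consider a linear hypergraph on a set $V$ of $n$ vertices. By a \emph{pair} we mean any of the $n^2$ elements of $V\times V$. The pair $(x,y)$ is \emph{adjacent} if $x\neq y$ and some edge contains both $x$ and $y$. This edge is unique, so there are six times as many adjacent pairs as edges. Let $N(z)$ be the set of vertices adjacent to $z$. A vertex $z$ \emph{covers} the pairs in $N(z)\times N(z)$, and a set of vertices covers a pair if one of its members does.

\subsection{Covering the adjacent pairs}

Our main tool holds in every linear hypergraph, whether or not it has small cores.

\begin{lem}\label{cover}
For every $\eps>0$ there is a $K=K(\eps)$ such that in every linear $H_n^3$ some set $S$ of at most $K$ vertices covers all but at most $3\eps n^2$ of the adjacent pairs.
\end{lem}

\begin{proof}
Start with $S=\emptyset$. As long as more than $3\eps n^2$ adjacent pairs are uncovered, we will add at most $4^{|S|}$ vertices to $S$ so that at least $\eps^3n^2$ new pairs, \emph{adjacent or not}, become covered. There are only $n^2$ pairs, so the process stops after at most $\eps^{-3}$ rounds, with $|S|$ bounded in terms of $\eps$.

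To carry out a round, put two vertices in the same class if they have the same neighbours in $S$, and let $[x]$ be the class of $x$. The \emph{blocks} $[x]\times[y]$ partition $V\times V$. There are at most $4^{|S|}$ blocks, and in each of them either every pair is covered or none is. Call an adjacent pair $(x,z)$ \emph{thin} if
\[ |N(z)\cap[x]|<\eps\,|[x]|. \]
For a fixed $z$, each class $X$ contains at most $\eps|X|$ vertices $x$ with $(x,z)$ thin. Hence there are at most $\eps n^2$ thin pairs.

An uncovered adjacent pair $(x,y)$, lying in the edge $xyz$, is \emph{good} if neither $(x,z)$ nor $(y,z)$ is thin. By linearity the maps $(x,y)\mapsto(x,z)$ and $(x,y)\mapsto(y,z)$ are injective, so more than $3\eps n^2-2\eps n^2=\eps n^2$ pairs are good. In each block containing a good pair, choose one such pair $(x,y)$ and add the third vertex $z$ of its edge to $S$. No pair of this block was covered before, and $z$ covers
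\[ |N(z)\cap[x]|\cdot|N(z)\cap[y]|\geq\eps^2\,|[x]\times[y]| \]
of them. These blocks contain all the good pairs, so their total size exceeds $\eps n^2$. Thus at least $\eps^3n^2$ new pairs are covered.
\end{proof}

\subsection{Counting triangles}

Let $t(z)$ be the number of adjacent pairs $(x,y)$ covered by $z$ whose edge does not contain $z$. By linearity, the edges through $zx$, $zy$, and $xy$ then form a triangle $zxu$, $zyv$, $xyw$. The next bound is the count from \cite{SoSo}, carried out with Lemma~\ref{parity}.

\begin{prop}\label{few}
If a linear $H_n^3$ has no core on at most $15$ vertices, then
\[ \sum_z t(z)=O(n^{5/2}). \]
\end{prop}

\begin{proof}
For a pair $(u,v)$, let $d(u,v)$ be the number of vertices $z$ for which there is a triangle $zxu$, $zyv$, $xyw$. The vertices $z,u,v$ determine this triangle, so $\sum_z t(z)=\sum_{u,v}d(u,v)$.

Given such a triangle, there are at least $d(u,v)-6$ vertices $z'$ outside it that are also counted by $d(u,v)$. The two edges through $z'$ in the triangle of $z',u,v$ extend the first triangle to a set of five distinct edges
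\[ F=\{zxu,\ zyv,\ xyw,\ z'x'u,\ z'y'v\}. \]
Every letter here other than $w,x',y'$ occurs exactly twice. Therefore $\partial F\subseteq\{w,x',y'\}$, even if some letters name the same vertex. By Lemma~\ref{parity} with $j=5$ there are at most $n^3$ such sets $F$. Each has at most 9 vertices, so it arises from at most $9^4$ quadruples $(u,v,z,z')$. Hence
\[ \sum_{u,v}d(u,v)\bigl(d(u,v)-6\bigr)\leq 9^4n^3. \]
Since $d(u,v)\leq n$, this gives $\sum d(u,v)^2=O(n^3)$. By the Cauchy--Schwarz inequality, $\sum d(u,v)=O(n^{5/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $c\leq1$. Suppose that $e(H_n^3)\geq cn^2$ and that there is no core on at most 15 vertices. Proposition~\ref{linear} gives a linear subgraph $L$ on the same vertex set with $e(L)\geq c^2n^2/2$.

Let $b$ be the number of vertices $z$ of $L$ with $t(z)>T$, where $T$ is chosen below. Delete the at most $bn/2$ edges through these vertices. In what remains, each vertex $z$ covers at most $T+n$ adjacent pairs: at most $T$ whose edge avoids $z$, and at most $n$ whose edge contains $z$. Applying Lemma~\ref{cover} to the remaining hypergraph, we get
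\begin{equation}\label{count}
6e(L)\leq 3bn+3\eps n^2+K(\eps)(T+n).
\end{equation}
Take $\eps=c^2/2$ and $T=n^{7/4}$. Then $b=O(n^{3/4})$ by Proposition~\ref{few}, so
\[ 3c^2n^2\leq\tfrac32c^2n^2+O_c(n^{7/4}), \]
which is false for large $n$.
\end{proof}

\section{Summary}

Table~\ref{compare} sets the two proofs side by side. Cores entered our argument only through Lemma~\ref{parity}, so the core in Theorem~\ref{main} can be chosen with at most ten edges and with all degrees even.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Step & In \cite{SoSo} & Here\\
\hline
tripartite reduction & random partition & not needed\\
linear reduction & extremal number of $C_4$ & random deletion\\
main tool & Theorem~\ref{RS} (quoted) & Lemma~\ref{cover} (proved)\\
forming the core & union & symmetric difference\\
\hline
\end{tabular}
\medskip
\caption{Two proofs of $\core(n,15)=o(n^2)$.}
\label{compare}
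\end{table}

Lemma~\ref{cover} also gives a short proof of Theorem~\ref{RS} itself, since \eqref{count} holds for every linear $L$. If $e(L)\geq cn^2$, take $\eps=c/3$, $K=K(\eps)$, and $T=cn^2/K$. For $n\geq K/c$, inequality \eqref{count} gives $b\geq cn$. Each triangle contributes 6 to $\sum_z t(z)$, so $L$ has at least $c^2n^3/(6K)$ triangles.

The gain is in simplicity and not in the bound. Our $n_0$ is a tower of height $O(c^{-6})$, while the removal lemma of \cite{Fox} gives a tower of height $O(\log(1/c))$ for small $c$. Finding the five-edge configurations above in every linear hypergraph with $n^{2-\delta}$ edges, for some fixed $\delta>0$, would settle the $(9,5)$ case of a conjecture of Gowers and Long \cite{GL}. See \cite{MN} for recent work on that problem.

\end{document}
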